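\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\inv}{\bar{\ }\,}
\DeclareMathOperator{\stri}{\mathfrak{stri}}
\DeclareMathOperator{\lrt}{\mathfrak{lrt}}
\DeclareMathOperator{\frgl}{\mathfrak{gl}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Coordinatizing Lie algebras with $S_4$-action]{A short proof of the
coordinatization of Lie algebras with $A_4$- or $S_4$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elduque and Okubo proved that the coordinate algebras of the Lie algebras
with an action of $A_4$ (respectively $S_4$) are the normal symmetric
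triality algebras (respectively the normal Lie related triple algebras),
and that the unital algebras in the second class are the structurable
algebras.

A short self-contained proof of these results will be given. Both
coordinatizations, and their converses, follow from one criterion inside an
anticommutative algebra on which the group acts from the outset. The unital
case needs neither Steinberg unitary Lie algebras nor the theorem of
Allison and Faulkner on their coefficient algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Structurable algebras were introduced by Allison \cite{All78}. Allison and
Faulkner \cite{AF93} characterized them as coefficient algebras of
Steinberg unitary Lie algebras, and built a Lie algebra out of three copies
of a structurable algebra and an algebra of Lie related triples. Okubo
\cite{Oku05} isolated the identities which make this construction work
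without a unit. They define the \emph{normal symmetric triality algebras}
(normal STA's) and the \emph{normal Lie related triple algebras} (normal
LRTA's). Elduque and Okubo \cite{EO07} then showed that these are exactly
the algebras which coordinatize the Lie algebras with an action of $A_4$
and of $S_4$, respectively.

In \cite{EO07} the axioms are derived one at a time, by carrying identities
of the Lie algebra through three representations, and the proofs of the two
converses are omitted. The Jacobi identity needed for these is checked, in
eight cases, by Kamiya and Okubo \cite[\S 3]{KO15}, who treat the group
actions separately \cite[\S 4]{KO15}. That the unital normal LRTA's are the
structurable algebras, a result of \cite{Oku05}, is deduced in \cite{EO07}
from \cite[Theorem 5.5]{AF93}, which contains all of its difficulty.

The purpose of this note is to prove all these statements briefly, at full
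strength, and without quoting any result. Two observations are used.

First, the group can be put in place before the bracket. For any vector
space $A$, the group $A_4$ acts on $A^3$, and hence on
$\calE=\frgl(A)^3\oplus A^3$. The data $(*,\delta)$ of an STA, with no
axiom imposed, amount to an invariant bracket on $\calE$, and the axioms
say that $A^3$ lies in a Lie subalgebra. Any Lie algebra with $A_4$-action
maps homomorphically to such an $\calE$, so one criterion gives the theorem
and its converse, and $S_4$ only requires testing one more element. Reading
the Jacobi identity on a reductive complement is an idea of Nomizu
\cite{Nom54} and Yamaguti \cite{Yam58}. The six values of the Jacobian
listed in the proof of the criterion are the axioms themselves, and they
appear in both \cite{EO07} and \cite{KO15}. What is saved is the work
around them.

Second, the algebra $\calE$ is available before the Jacobi identity is
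known, and its Jacobian is invariant under derivations. For a structurable
algebra the unit supplies a derivation which rotates two of the copies of
$A$ into each other. This reduces the axiom of degree four to a single
instance of the structurable identity. It replaces the appeal to
\cite[Theorem 5.5]{AF93}, as well as the expansions by which the symmetry
of that axiom is obtained in \cite[Theorem 2.1]{KO13}. Some ingredients
here are borrowed. Determining a related triple from two of its components
follows \cite[Proposition 1.3]{KO15}. Formula \eqref{eq:recover} extends
Faulkner's expression of the product in terms of the triple product
(\cite{Fau94}, see \cite[\S 2]{EKO12}). The passage to eigenspaces in
Section 3 reverses the folding of \cite[\S 4]{EO07}.

Section 1 contains the criterion and the theorem for $A_4$. Section 2
deduces the theorem for $S_4$. Section 3, which is not needed for the other
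two, deals with the unital case.

\smallskip

\emph{The ground field $F$ is only assumed to have characteristic $\ne 2$,
dimensions are arbitrary, and the indices $i,j,k$ are taken modulo $3$.}

\section{The alternating group and normal STA's}

Given an algebra $(A,*)$, let $\stri(A,*)$ consist of the triples
$d=(d_0,d_1,d_2)\in\frgl(A)^3$ such that
\[
d_i(x*y)=d_{i+1}(x)*y+x*d_{i+2}(y)
\]
for all $i$ and all $x,y\in A$. This is a Lie subalgebra of $\frgl(A)^3$,
invariant under $\theta:(d_0,d_1,d_2)\mapsto(d_2,d_0,d_1)$. The algebra is
a \emph{normal STA}, relative to a skew-symmetric bilinear map
$\delta=(\delta_0,\delta_1,\delta_2):A\times A\to\frgl(A)^3$, if $\delta$
takes its values in $\stri(A,*)$ and the following hold identically:
\begin{itemize}
\item[(i)] $[\delta_i(a,b),\delta_j(x,y)]
 =\delta_j\bigl(\delta_{i-j}(a,b)x,y\bigr)
 +\delta_j\bigl(x,\delta_{i-j}(a,b)y\bigr)$,
\item[(ii)] $\delta_0(x,y*z)+\delta_2(y,z*x)+\delta_1(z,x*y)=0$,
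\item[(iii)] $\delta_0(x,y)z+\delta_0(y,z)x+\delta_0(z,x)y=0$,
\item[(iv)] $\delta_1(x,y)z=(x*z)*y-(y*z)*x$,
\item[(v)] $\delta_2(x,y)z=y*(z*x)-x*(z*y)$.
\end{itemize}
The linear span of the values of $\delta$ is written $\delta(A,A)$.

\medskip

The group $A_4$ is generated by $\varphi=(123)$ and Klein's group
$V_4=\langle\tau_1,\tau_2\rangle$, with $\tau_1=(12)(34)$ and
$\tau_2=(14)(23)$. Conjugation by $\varphi$ permutes
$\tau_1,\tau_2,\tau_1\tau_2$ cyclically.

Let $A$ be any vector space, and let $M=M_0\oplus M_1\oplus M_2$ be the sum
of three copies $M_i=\iota_i(A)$. Make $A_4$ act on $M$ as the rotations of
a tetrahedron act on three coordinates: $\varphi\iota_i=\iota_{i+1}$, while
$\tau_1$ and $\tau_2$ act on the summands by the signs $(+,-,-)$ and
$(-,+,-)$. The endomorphisms of $M$ which commute with $V_4$ are those
preserving each $M_i$, so they form $\frgl(A)^3$. The group acts on them by
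conjugation, $V_4$ trivially and $\varphi$ as $\theta$. Thus $A_4$ acts on
\[
\calE=\frgl(A)^3\oplus M .
\]
Call an anticommutative bracket on $\calE$ \emph{admissible} if it is
$A_4$-invariant, it restricts to the commutator on $\frgl(A)^3$, and
$[d,u]=d(u)$ for $d\in\frgl(A)^3$ and $u\in M$.

Only the restriction to $M\times M$ is left to be chosen. The four summands
of $\calE$ are the weight spaces of $V_4$, so invariance under $V_4$ means
that $[M_i,M_{i+1}]\subseteq M_{i+2}$ and $[M_i,M_i]\subseteq\frgl(A)^3$.
Adding invariance under $\varphi$, we see that the admissible brackets are
exactly those given by
\begin{equation}\label{eq:bracket}
[\iota_i(x),\iota_{i+1}(y)]=\iota_{i+2}(x*y),\qquad
[\iota_i(x),\iota_i(y)]=\theta^i\delta(x,y),
\end{equation}
for an arbitrary multiplication $*$ on $A$ and an arbitrary skew-symmetric
bilinear map $\delta:A\times A\to\frgl(A)^3$.

\begin{proposition}\label{pr:criterion}
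Under these conditions, $(A,*)$ is a normal STA relative to $\delta$ if and
only if $M$ lies in a subalgebra of $\calE$ which is a Lie algebra. In that
case $\frt=\sum_i\theta^i\delta(A,A)$ is a Lie subalgebra of $\stri(A,*)$,
each $\theta^i\delta(A,A)$ is an ideal of $\frt$, and the subalgebra
generated by $M$ is $\frg(A,*)=\frt\oplus M$.
\end{proposition}

\begin{proof}
The Jacobian $J(u,v,w)=[[u,v],w]+[[v,w],u]+[[w,u],v]$ is alternating and
commutes with $\varphi$. It vanishes when two arguments lie in
$\frgl(A)^3$, as $M$ is a module for this Lie algebra. Hence it is
determined by the following values, with $d\in\frgl(A)^3$, which are read
off from \eqref{eq:bracket}:
\begin{align}
J(d,\iota_{i+1}x,\iota_{i+2}y)
 &=\iota_i\bigl(d_{i+1}(x)*y+x*d_{i+2}(y)-d_i(x*y)\bigr),\tag{J0}\\
J(d,\iota_0x,\iota_0y)
 &=\delta(d_0x,y)+\delta(x,d_0y)-[d,\delta(x,y)],\tag{J1}\\
J(\iota_0x,\iota_1y,\iota_2z)
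 &=\delta(y*z,x)+\theta\delta(z*x,y)+\theta^2\delta(x*y,z),\tag{J2}\\
J(\iota_0x,\iota_0y,\iota_0z)
 &=\iota_0\bigl(\delta_0(x,y)z+\delta_0(y,z)x+\delta_0(z,x)y\bigr),\tag{J3}\\
J(\iota_0x,\iota_0y,\iota_1z)
 &=\iota_1\bigl(\delta_1(x,y)z+(y*z)*x-(x*z)*y\bigr),\tag{J4}\\
J(\iota_0x,\iota_0y,\iota_2z)
 &=\iota_2\bigl(\delta_2(x,y)z+x*(z*y)-y*(z*x)\bigr).\tag{J5}
\end{align}
The vanishing of (J0) says that $d\in\stri(A,*)$. For
$d=\theta^{j-i}\delta(a,b)$, the component $j$ of (J1) is axiom (i). Each
component of (J2) is axiom (ii), up to a cyclic permutation of the
variables. The last three lines are (iii), (iv) and (v). So $(A,*)$ is a
normal STA if and only if $J$ vanishes on the subspace $\frt\oplus M$.

Any subalgebra containing $M$ contains $\frt$, which proves the `if' part.
Conversely, if $J$ vanishes on $\frt\oplus M$, then (J1) and its images
under $\theta$ give
$[\frt,\theta^i\delta(A,A)]\subseteq\theta^i\delta(A,A)$. Hence
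$\frt\oplus M$ is a subalgebra, and it is a Lie algebra.
\end{proof}

Now let $A_4$ act by automorphisms, not necessarily faithfully, on a Lie
algebra $\frg$. Then
$\frg=\frg^{V_4}\oplus\frg_0\oplus\frg_1\oplus\frg_2$, where
$\frg_0,\frg_1,\frg_2$ are the weight spaces of the nontrivial characters
of $V_4$ which are trivial on $\tau_1,\tau_2,\tau_1\tau_2$, respectively.
These are permuted cyclically by $\varphi$. So, with $A=\frg_0$ and
$\iota_i=\varphi^i\vert_A$, their sum is the $A_4$-module $M$ above. For
$d\in\frg^{V_4}$, the map $\rho(d)=\ad d\vert_M$ commutes with $V_4$, that
is, it lies in $\frgl(A)^3$. The \emph{coordinate algebra} of $\frg$ is
$(A,*)$, where
\[
[\iota_1(x),\iota_2(y)]=\iota_0(x*y),\qquad
\delta(x,y)=\rho\bigl([\iota_0(x),\iota_0(y)]\bigr).
\]

\begin{theorem}\label{th:A4}
The coordinate algebra of a Lie algebra $\frg$ with $A_4$-action is a
normal STA, and $\rho(\frg^{V_4})\subseteq\stri(A,*)$. Conversely, any
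nonzero normal STA is the coordinate algebra of the Lie algebra
$\frg(A,*)$, on which $A_4$ acts faithfully by automorphisms.
\end{theorem}

\begin{proof}
The map $\pi=\rho\oplus\mathrm{id}_M:\frg\to\calE$ is equivariant, because
$\ad\sigma(d)=\sigma(\ad d)\sigma^{-1}$ for any automorphism $\sigma$.
Therefore $[u,v]_\calE=\pi([u,v])$, for $u,v\in M$, defines an admissible
bracket, whose data are $*$ and $\delta$. Since $\rho$ is the action of
$\frg^{V_4}$ on $M$, $\pi$ is a homomorphism of algebras. Its image is then
a Lie subalgebra containing $M$, so Proposition \ref{pr:criterion} and (J0)
apply.

Conversely, $A_4$ acts by automorphisms on $\calE$ and faithfully on $M$.
Hence it acts faithfully on the subalgebra $\frg(A,*)$ generated by $M$,
which is a Lie algebra by Proposition \ref{pr:criterion}. By
\eqref{eq:bracket}, its coordinate algebra is the given one.
\end{proof}

\section{The symmetric group and normal LRTA's}

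Let $(A,\cdot,\inv)$ be an algebra with involution, with the product
denoted by juxtaposition and with multiplication operators $L_x$ and $R_x$.
For $f\in\frgl(A)$ put $\bar f(x)=\overline{f(\bar x)}$. Let $\lrt(A)$
consist of the \emph{related triples}, that is, the $d\in\frgl(A)^3$ with
\begin{equation}\label{eq:lrt}
\bar d_i(xy)=d_{i+1}(x)y+x\,d_{i+2}(y)
\end{equation}
for all $i,x,y$. Applying the involution to \eqref{eq:lrt} shows that
$\lrt(A)$ is invariant under
$\xi:(d_0,d_1,d_2)\mapsto(\bar d_0,\bar d_2,\bar d_1)$. The algebra is a
\emph{normal LRTA}, relative to a skew-symmetric bilinear map
$\delta:A\times A\to\lrt(A)$, if it satisfies (i), (iii) and
\begin{itemize}
\item[(ii$'$)] $\delta_0(\bar x,yz)+\delta_1(\bar y,zx)+\delta_2(\bar z,xy)=0$,
\item[(iv$'$)] $\delta_1(x,y)=L_{\bar y}L_x-L_{\bar x}L_y$,
\item[(v$'$)] $\delta_2(x,y)=R_{\bar y}R_x-R_{\bar x}R_y$,
\item[(vi)] $\xi\delta(x,y)=\delta(\bar x,\bar y)$.
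\end{itemize}
Put $x*y=\overline{xy}$. The two products determine each other, and the bar
is an involution of one if and only if it is an involution of the other.
Then $\lrt(A)=\stri(A,*)$, and (iv$'$), (v$'$) are (iv), (v). Also,
(ii$'$) is (ii) evaluated at $(\bar x,\bar z,\bar y)$. Thus \emph{a normal
LRTA is the same thing as a normal STA with an involution satisfying}
(vi).

\medskip

Let $\tau=(12)$. It commutes with $\tau_1$, interchanges $\tau_2$ and
$\tau_1\tau_2$ by conjugation, and inverts $\varphi$. So, for any linear
map $x\mapsto\bar x$ on a vector space $A$ with $\bar{\bar x}=x$, the
formula
\begin{equation}\label{eq:tau}
\tau\iota_i(x)=-\iota_{-i}(\bar x)
\end{equation}
extends the action of $A_4$ on $M$ to $S_4$. Conjugation by $\tau$ on
$\frgl(A)^3$ is $\xi$, and hence $S_4$ acts on $\calE$.

\begin{lemma}\label{le:tau}
An admissible bracket is invariant under $\tau$ if and only if the bar is
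an involution of $(A,*)$ and \textup{(vi)} holds.
\end{lemma}

\begin{proof}
The brackets involving $\frgl(A)^3$ are always invariant. As $\tau$
normalizes $\langle\varphi\rangle$, it is enough to test the pairs
$(\iota_1x,\iota_2y)$ and $(\iota_0x,\iota_0y)$. They give
$\overline{x*y}=\bar y*\bar x$ and (vi).
\end{proof}

If $S_4$ acts by automorphisms on a Lie algebra $\frg$, then $\tau$
preserves $A=\frg_0$. Endow $A$ with $\bar x=-\tau(x)$ and
$xy=\overline{x*y}$.

\begin{theorem}\label{th:S4}
The coordinate algebra $(A,\cdot,\inv)$ of a Lie algebra with $S_4$-action
is a normal LRTA. Conversely, any nonzero normal LRTA is the coordinate
algebra of the Lie algebra $\frg(A,*)$, on which $S_4$ acts faithfully by
automorphisms.
\end{theorem}

\begin{proof}
Since $\tau\varphi^i=\varphi^{-i}\tau$, the action of $\tau$ on
$M\subseteq\frg$ is \eqref{eq:tau}. The map $\pi$ is $S_4$-equivariant, for
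the same reason as before, so the bracket it induces on $\calE$ is
invariant under $\tau$. Apply Theorem \ref{th:A4} and Lemma \ref{le:tau}.

Conversely, by the lemma $\tau$ is an automorphism of $\calE$, and it
preserves the subalgebra $\frg(A,*)$ generated by $M$. The action is
faithful because any nontrivial normal subgroup of $S_4$ contains $V_4$.
\end{proof}

\section{Unital normal LRTA's and structurable algebras}

Let $(A,\cdot,\inv)$ be a unital algebra with involution. Write
$(x,y,z)=(xy)z-x(yz)$, $x\circ y=xy+yx$, and
$V_{x,y}z=(x\bar y)z+(z\bar y)x-(z\bar x)y$. The algebra is
\emph{structurable} (see \cite{AF93}, \cite{EKO12}) if
\begin{gather}
(s,x,y)=-(x,s,y)\quad\text{whenever }\bar s=-s,\label{eq:sk}\\
[V_{u,v},V_{x,y}]=V_{V_{u,v}x,y}-V_{x,V_{v,u}y}.\label{eq:V}
\end{gather}

There is only one candidate for $\delta$: its last two components are given
by (iv$'$) and (v$'$), and (ii$'$) with $y=1$ forces
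\begin{equation}\label{eq:delta0}
\delta_0(x,y)=L_{y\bar x-x\bar y}+\delta_2(\bar x,\bar y).
\end{equation}
Fix this $\delta$, and the corresponding admissible bracket on $\calE$.
From the definitions, $\overline{L_x}=R_{\bar x}$,
$\overline{\delta_1(x,y)}=\delta_2(\bar x,\bar y)$, and
\begin{gather}
V_{x,y}+V_{y,x}=L_{x\bar y+y\bar x},\qquad
V_{y,x}-V_{x,y}=\delta_0(x,y)+\delta_2(\bar x,\bar y),\label{eq:Vdelta}\\
\delta(1,a)=(L_s+R_s,\,-L_s,\,-R_s),\quad\text{with }s=a-\bar a.
\label{eq:delta1a}
\end{gather}
For this last triple, the three conditions \eqref{eq:lrt} read
\begin{equation}\label{eq:skfull}
(s,x,y)=-(x,s,y)=(x,y,s).
\end{equation}
The second equality is obtained from the first by applying the involution.
Hence \eqref{eq:sk} \emph{holds if and only if}
$\delta(1,A)\subseteq\lrt(A)$.

Put $p(x)=\iota_1(x)$ and $q(x)=\iota_2(\bar x)$. Then \eqref{eq:bracket}
gives
\begin{equation}\label{eq:pq}
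[\iota_0a,px]=q(ax),\qquad [\iota_0a,qx]=-p(\bar ax),\qquad
[px,qy]=\iota_0(y\bar x).
\end{equation}
In particular, $H=\ad\iota_0(1)$ acts on $M_1\oplus M_2$ as a rotation:
$Hp=q$ and $Hq=-p$.

\begin{theorem}\label{th:unital}
A unital algebra with involution is a normal LRTA if and only if it is
structurable.
\end{theorem}

\begin{proof}
Assume that $A$ is a normal LRTA. Then \eqref{eq:sk} holds, and $\frg(A,*)$
is a Lie algebra. Extend scalars so that there is an $\epsilon\in F$ with
$\epsilon^2=-1$. The elements $x^\pm=p(x)\pm\epsilon q(x)$ form the two
eigenspaces of $H$ on $M_1\oplus M_2$, with eigenvalues $\mp\epsilon$. The
element
\[
[x^+,y^-]=\theta\delta(x,y)+\theta^2\delta(\bar x,\bar y)
 -\epsilon\,\iota_0(x\bar y+y\bar x)
\]
is annihilated by $H$, so it preserves both eigenspaces. By
\eqref{eq:Vdelta} and \eqref{eq:pq}, its bracket with $z^\pm$ has component
$p\bigl((V_{y,x}-V_{x,y})z\mp(V_{x,y}+V_{y,x})z\bigr)$ in $M_1$. Therefore
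$W_{x,y}=-\frac12[x^+,y^-]$ satisfies
\[
[W_{x,y},z^+]=(V_{x,y}z)^+,\qquad [W_{x,y},z^-]=-(V_{y,x}z)^- .
\]
The Jacobi identity gives
$[W_{u,v},W_{x,y}]=W_{V_{u,v}x,y}-W_{x,V_{v,u}y}$, and the action of this
on $z^+$ is \eqref{eq:V}.

\medskip

Assume now that $A$ is structurable. Axioms (iv$'$) and (v$'$) hold by
definition, so (J4) and (J5) vanish. Putting $y=1$ in \eqref{eq:lrt} gives
\begin{equation}\label{eq:two}
\bar d_i=d_{i+1}+R_{d_{i+2}(1)},
\end{equation}
so \emph{a related triple with two zero components is zero}.

\smallskip

\emph{Step 1: $\delta(x,y)$ is a related triple.} By \eqref{eq:V}, the map
$f=V_{y,x}-V_{x,y}$ is a derivation of the triple product $V_{a,b}c$. Since
\begin{equation}\label{eq:recover}
2(a\bar b)c=V_{a,b}c+V_{b,a}c+V_{a,c}b-V_{b,c}a,
\end{equation}
it is a derivation of the triple product $(a\bar b)c$ as well. That is,
$[f,L_{a\bar b}]=L_{f(a)\bar b+a\overline{f(b)}}$. In terms of the map
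$g:a\mapsto[f,L_a](1)$, this says that
\[
g(ab)=f(a)b+a\bar f(b),\qquad f(ab)=g(a)b+af(b).
\]
Applying the involution, the first equation gives $\bar g=g$, and then the
second gives $\bar f(ab)=\bar f(a)b+ag(b)$. Thus $(g,f,\bar f)\in\lrt(A)$.

With $s=y\bar x-x\bar y$, \eqref{eq:delta0} and \eqref{eq:Vdelta} give
$f=L_s+2\delta_2(\bar x,\bar y)$, and so $\bar f=-R_s+2\delta_1(x,y)$. By
\eqref{eq:delta1a}, the related triple
$\frac12\bigl((g,f,\bar f)-\delta(1,y\bar x)\bigr)$ has the form
$\bigl(e,\delta_0(x,y),\delta_1(x,y)\bigr)$. Moreover,
\begin{equation}\label{eq:at1}
\delta_0(x,y)1=\bar x\circ y-x\circ\bar y,
\end{equation}
so $e=\delta_2(\bar x,\bar y)-R_{\bar x\circ y-x\circ\bar y}$ by
\eqref{eq:two}. Hence
\[
e(z)-\delta_2(x,y)z=B(\bar x,y)-B(x,\bar y),\quad
\text{where }B(a,b)=(z,a,b)+(z,b,a).
\]
By \eqref{eq:skfull}, $B$ vanishes when either argument is skew, so this
difference is zero. Our related triple is therefore $\theta\delta(x,y)$.

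\smallskip

It follows that $\calL=\lrt(A)\oplus M$ is a subalgebra of $\calE$,
invariant under $\varphi$. From now on we work in $\calL$.

\smallskip

\emph{Step 2: \textup{(vi)} holds, and $\lrt(A)$ acts on $\calL$ by
derivations.} The related triples $\xi\delta(x,y)$ and
$\delta(\bar x,\bar y)$ have the same last two components, whence (vi). Let
$d\in\lrt(A)$. On $M_1\oplus M_2$ we have
$[d,\ad\iota_0x]=\ad\iota_0(d_0x)$ by (J0), and
$\delta(x,y)=[\ad\iota_0x,\ad\iota_0y]$ by (J4) and (J5). So the related
triple (J1) acts trivially on $M_1\oplus M_2$, and hence it is zero. Thus
$J(d,\calL,\calL)=0$, which includes axiom (i).

\smallskip

Only (J2) and (J3) remain. By \eqref{eq:pq}, the former can be written as
\[
Q(a,x,y):=J(\iota_0a,px,qy)
 =\delta(y\bar x,a)+\theta\delta(\bar ay,x)
  +\theta^2\delta(\overline{ax},\bar y).
\]

\emph{Step 3: $H$ is a derivation of $\calL$.} We must check that (J2) and
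(J3) vanish at $\iota_0(1)$. With $s=y\bar x-x\bar y$, the last two
components of the related triple $Q(1,x,y)$ are
\[
L_s-\delta_0(x,y)+\delta_2(\bar x,\bar y)\qquad\text{and}\qquad
R_s-\delta_1(x,y)+\delta_0(\bar x,\bar y).
\]
The first is zero by \eqref{eq:delta0}, and the second is the negative of
its conjugate by (vi). So $Q(1,x,y)=0$. As for (J3), \eqref{eq:delta1a}
gives
\[
\delta_0(y,1)x+\delta_0(1,x)y=(\bar y-y)\circ x+(x-\bar x)\circ y,
\]
and this cancels \eqref{eq:at1}.

\smallskip

\emph{Step 4: \textup{(iii)} and \textup{(ii$'$)} hold.} A derivation of
$\calL$ is also a derivation of the trilinear map $J$. Apply derivations to
three values of $J$ already known to be zero, and discard the resulting
terms which are known to be zero too:
\begin{itemize}
\item $H$ applied to $J(px,py,qz)=0$ gives $J(px,py,pz)=0$. Up to
$\varphi$, this is (iii).
\item $H$ applied to $J(\iota_0a,px,py)=0$ gives $Q(a,x,y)=Q(a,y,x)$.
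\item For $\bar s=-s$, the derivation $\ad\delta(1,s)$ takes $\iota_0(1)$
to $4\iota_0(s)$. Applied to $J(\iota_0(1),px,qy)=0$, it gives
$Q(s,x,y)=0$.
\end{itemize}
Axiom (ii$'$) is equivalent to the identical vanishing of any one component
of $Q$. By the last two items, it is enough to prove this for $Q(h,x,x)$
with $\bar h=h$. By \eqref{eq:Vdelta}, the component of index $1$ is
\[
\delta_1(x\bar x,h)+\delta_0(hx,x)+\delta_2(\overline{hx},\bar x)
 =[L_h,V_{x,x}]+V_{x,hx}-V_{hx,x}.
\]
Since $V_{h,1}=V_{1,h}=L_h$, this is zero by \eqref{eq:V} with $u=h$ and
$v=1$.
\end{proof}

\end{document}
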